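\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Classifying cominuscule Schubert varieties]{A short proof of the classification of cominuscule Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richmond, \c{T}arigradschi, and Xu showed that cominuscule Schubert varieties are classified up to isomorphism by posets of roots, with each root labeled long or short. We give a shorter proof, uniform in the Lie type. Its main step is an elementary induction showing that an isomorphism of these labeled posets preserves inner products, and therefore extends to an isomorphism of the root systems they span.
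\end{abstract}

\maketitle

\section{Introduction}

A flag variety $X=G/P$ of a complex simple algebraic group is \emph{cominuscule} if $P$ is the maximal parabolic subgroup attached to a simple root $\gamma$ whose coefficient in the highest root is $1$. Grassmannians and smooth quadrics of dimension at least three are examples. Let $\cP_X$ be the set of roots in which $\gamma$ has coefficient $1$. We write $\alpha\le\beta$ when $\beta-\alpha$ has non-negative coordinates in the basis of simple roots, and we label each element of $\cP_X$ as long or short. In simply-laced types every root is long. Each lower order ideal $\lambda\subseteq\cP_X$ indexes a Schubert variety $X_\lambda\subseteq X$ of dimension $|\lambda|$.

The purpose of this paper is to simplify the proof of the following theorem of \cite{RTX}.

\begin{thm}[Richmond--\c{T}arigradschi--Xu]\label{thm:main}
Let $X$ and $Y$ be cominuscule flag varieties, and let $\lambda\subseteq\cP_X$ and $\mu\subseteq\cP_Y$ be lower order ideals. There is an isomorphism of varieties $X_\lambda\cong Y_\mu$ if and only if there is a label-preserving poset isomorphism $\lambda\cong\mu$.
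\end{thm}

Section~\ref{sec:examples} contains two examples.

The Grassmannian case of Theorem~\ref{thm:main} is due to \c{T}arigradschi and Xu \cite{TX}. Richmond and Slofstra \cite{RS21} solved the corresponding problem in complete flag varieties, and Chen \cite{Chen} extended their method to some partial flag varieties. Buch \cite{Buch} states a conjectural extension of Theorem~\ref{thm:main} to Richardson varieties and announces its ``if'' direction for a sequel, which we have not seen. The recovery of Lie-theoretic data from posets of this kind goes back to Proctor's $d$-complete posets \cite{Pr99}; see also Stembridge's minuscule heaps \cite{St}. We use no results from these works.

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:proof} contains the proof. The new argument is in the direction from posets to varieties. There, the proof in \cite{RTX} colors $\cP_X$ by simple roots, shows that the coloring maps a union of ``Dynkin chains'' bijectively to the Dynkin diagram, and then compares reduced words. We replace all three steps with one statement, Proposition~\ref{prop:isometry}: \emph{an isomorphism of labeled posets preserves inner products}. The reason is a dichotomy. If a root is orthogonal to no smaller root, then its inner products with smaller roots can be read from the labels. Otherwise it equals $\beta+\eta-\xi$ for smaller roots $\beta,\eta,\xi$, and we show that a labeled poset isomorphism respects this relation. We then pass to the subgroup supporting $\lambda$, an idea taken from \cite{RTX} and \cite[Lemma 4.8]{RS16}.

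In the direction from varieties to posets we keep the strategy of \cite{RTX}, which has a precedent in \cite{RS21}: positivity singles out the Schubert classes, and the Chevalley formula orders them. We carry it out in singular homology, where the divisor class is simply the dual of the unique Schubert curve. This removes the need for normality, for Mathieu's computation of the Picard group, and for results on Chow groups.

\section{Examples of Theorem~\ref{thm:main}}\label{sec:examples}

We use the usual coordinates $e_i$ for the classical root systems.

\begin{example}\label{ex:grass}
For $X=\Gr(m,m+k)$, the elements of $\cP_X$ are the roots
\[
\alpha_{i,j}=e_{m+1-i}-e_{m+j}\qquad(1\le i\le m,\ 1\le j\le k),
\]
ordered componentwise in $(i,j)$. Lower order ideals are Young diagrams. Exchanging $i$ and $j$ is a poset isomorphism, so conjugate partitions index isomorphic Schubert varieties. Two distinct roots are non-orthogonal exactly when they share a row or a column, and the exchange respects this relation.
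\end{example}

\begin{example}
Each of the following lower order ideals is a chain with three elements.
\[
\begin{array}{c|c|c}
X&\lambda&\text{labels}\\ \hline
\mathbb P^3& e_1-e_2<e_1-e_3<e_1-e_4&\text{long, long, long}\\
Q^5& e_1-e_2<e_1-e_3<e_1&\text{long, long, short}\\
\LG(3,6)& 2e_3<e_2+e_3<e_1+e_3&\text{long, short, short}\\
\LG(3,6)& 2e_3<e_2+e_3<2e_2&\text{long, short, long}\\
Q^3& e_1-e_2<e_1<e_1+e_2&\text{long, short, long}
\end{array}
\]
The first four rows give pairwise non-isomorphic threefolds. The last two rows both give the quadric $Q^3$.
\end{example}

\section{Preliminaries}\label{sec:prelim}

Fix a maximal torus and a Borel subgroup $T\subset B\subseteq P$. Let $R$ be the root system, $\Delta$ the set of simple roots, and $U_\alpha\subset G$ the root subgroup of $\alpha\in R$. Let $W^P$ be the set of minimal coset representatives for $P$ in the Weyl group, and let $o\in X$ be the base point. The Schubert variety of $w\in W^P$ is $X_w=\overline{Bw.o}$. From now on, \emph{ideal} means lower order ideal.

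The indexing in Theorem~\ref{thm:main} is the following standard one; see \cite{Pr84}, \cite[Proposition 2.1 and Lemma 2.2]{TY}, and \cite[Theorem 2.4 and Corollary 2.6]{BS}.

\begin{prop}[Proctor, Thomas--Yong, Buch--Samuel]\label{prop:index}
The map $w\mapsto\{\alpha>0: w\alpha<0\}$ is an isomorphism from $W^P$, with the Bruhat order, to the set of ideals of $\cP_X$, ordered by inclusion. Denote its inverse by $\lambda\mapsto w_\lambda$. If $\alpha$ is maximal in $\lambda$, then $w_{\lambda\setminus\{\alpha\}}=w_\lambda s_\alpha$.
\end{prop}

By definition, $X_\lambda=X_{w_\lambda}$.

We scale the inner product so that $|\alpha|^2=2$ for long roots. Since $G_2$ has no cominuscule root, short roots have $|\alpha|^2=1$. If $\omega$ is the fundamental weight of $\gamma$, then $(\omega,\alpha^\vee)=|\gamma|^2/|\alpha|^2$ for all $\alpha\in\cP_X$. This number is an integer, so taking $\alpha$ to be the highest root shows that $\gamma$ is long. Hence
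\begin{equation}\label{eqn:weight}
(\omega,\alpha^\vee)=2/|\alpha|^2\qquad(\alpha\in\cP_X).
\end{equation}

Recall that two distinct roots with positive inner product differ by a root \cite[\S9.4]{Hu}. The next lemma is well known, and we include its proof.

\begin{lemma}\label{lemma:roots}
Let $\alpha,\beta\in\cP_X$ be distinct.
\begin{enumerate}
\item If $(\alpha,\beta)\neq0$, then $\alpha$ and $\beta$ are comparable. In this case $(\alpha,\beta)=\frac12$ if both roots are short, and $(\alpha,\beta)=1$ otherwise.
\item If $\beta$ covers $\alpha$, then $\beta-\alpha\in\Delta\setminus\{\gamma\}$ and $(\alpha,\beta)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum $\alpha+\beta$ is not a root, as $\gamma$ has coefficient $2$ in it. So the $\beta$-string through $\alpha$ is $\alpha-p\beta,\dots,\alpha$, where $p=2(\alpha,\beta)/|\beta|^2$. Thus $(\alpha,\beta)\geq0$, with strict inequality exactly when $\alpha-\beta$ is a root. For (1) we may assume $|\alpha|\le|\beta|$. Then $p<2$ by the Cauchy--Schwarz inequality, so $p=1$, and (1) follows.

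For (2), the inequality $|\beta-\alpha|^2>0$ shows that some simple root $\delta$ occurring in $\beta-\alpha$ satisfies $(\beta-\alpha,\delta)>0$. Necessarily $\delta\neq\gamma$. Either $(\beta,\delta)>0$ or $(\alpha,\delta)<0$, so one of $\beta-\delta$ and $\alpha+\delta$ is a root. This root lies in the interval $[\alpha,\beta]=\{\alpha,\beta\}$. Hence $\beta-\alpha=\delta$, and $(\alpha,\beta)>0$ by the first paragraph.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The theorem is the combination of Propositions~\ref{prop:forward} and~\ref{prop:converse} below. Either condition in it forces $|\lambda|=|\mu|$, and the empty ideal indexes a point. We therefore assume that $\lambda$ and $\mu$ are non-empty.

\subsection{Forward direction: from the variety to the labeled poset}

\begin{prop}\label{prop:forward}
An isomorphism of varieties $\varphi:X_\lambda\to Y_\mu$ induces an isomorphism of labeled posets $\lambda\to\mu$.
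\end{prop}

Homology is taken with integer coefficients. The Schubert cells pave $X_\lambda$, so the classes $[X_\nu]$ of the ideals $\nu\subseteq\lambda$ form a basis of $H_*(X_\lambda)$, and $H_*(X_\lambda)\to H_*(X)$ is injective. We need two classical facts about this basis.

First, the class of a closed subvariety of $X_\lambda$ has non-negative coefficients. Indeed, by Kleiman's transversality theorem \cite{Kl}, these coefficients count its points of intersection with general translates of opposite Schubert varieties in $X$.

Second, let $h\in H^2(X)$ be the class of the Schubert divisor. The Chevalley formula (see \cite[Lemma 8.1]{FW} for the dual form) states that
\[
h\cap[X_w]=\sum(\omega,\alpha^\vee)\,[X_{ws_\alpha}],
\]
where $\alpha$ runs over the positive roots such that $ws_\alpha$ lies in $W^P$ and is covered by $w$. Write $h_\lambda$ for the restriction of $h$ to $X_\lambda$. By Proposition~\ref{prop:index} and \eqref{eqn:weight}, the following holds in $H_*(X_\lambda)$:
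\begin{equation}\label{eqn:chevalley}
h_\lambda\cap[X_\nu]=\sum_{\alpha\text{ maximal in }\nu}\frac{2}{|\alpha|^2}\,[X_{\nu\setminus\{\alpha\}}].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:forward}]
By the first fact, the classes of closed subvarieties generate the free commutative monoid on the Schubert classes. Such a monoid has only one basis. Hence $\varphi_*[X_\nu]=[Y_{g(\nu)}]$ for a bijection $g$ from the ideals of $\lambda$ to the ideals of $\mu$.

The group $H_2(X_\lambda)$ is generated by the class of the unique Schubert curve $X_{\{\gamma\}}$. By \eqref{eqn:chevalley}, $h_\lambda$ is the element of $H^2(X_\lambda)=\Hom(H_2(X_\lambda),\Z)$ with value $1$ on this class. The same holds for $Y_\mu$, so $\varphi^*h_\mu=h_\lambda$. Applying $\varphi_*$ to \eqref{eqn:chevalley} now shows that $g$ identifies the covering relations among ideals, together with their coefficients. In particular, $g$ is a poset isomorphism.

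An ideal covers exactly one other ideal if and only if it has the form $\langle\alpha\rangle=\{\beta\in\cP_X:\beta\le\alpha\}$. So $g(\langle\alpha\rangle)=\langle f(\alpha)\rangle$ defines a poset isomorphism $f:\lambda\to\mu$. For $\nu=\langle\alpha\rangle$ the only coefficient in \eqref{eqn:chevalley} is $2/|\alpha|^2$, so $f$ preserves labels.
\end{proof}

\subsection{Converse direction: from the labeled poset to the variety}

\begin{prop}\label{prop:converse}
If there is an isomorphism of labeled posets $f:\lambda\to\mu$, then $X_\lambda\cong Y_\mu$.
\end{prop}

We will extend $f$ to an isomorphism of root systems. Put
\[
\Delta_\lambda=\{\gamma\}\cup\{\beta-\alpha:\beta\text{ covers }\alpha\text{ in }\lambda\},
\qquad R_\lambda=R\cap\Span(\lambda).
\]
By Lemma~\ref{lemma:roots}(2) we have $\Delta_\lambda\subseteq\Delta$. Every element of $\lambda$ is reached from $\gamma$ by a sequence of covers, so $\Span(\Delta_\lambda)=\Span(\lambda)$. Thus $R_\lambda$ is a root system with base $\Delta_\lambda$. Define $\Delta_\mu$ and $R_\mu$ in the same way for $Y$.

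\begin{lemma}\label{lemma:extend}
A poset isomorphism $f:\lambda\to\mu$ that preserves inner products extends to a linear isometry $F:\Span(\lambda)\to\Span(\mu)$ with $F(\Delta_\lambda)=\Delta_\mu$ and $F(R_\lambda)=R_\mu$.
\end{lemma}

\begin{proof}
The isometry exists because $\lambda$ and $\mu$ have the same Gram matrix. It maps $\Delta_\lambda$ onto $\Delta_\mu$ because $f$ respects the minimum and the covering relations. A root system is obtained from its base by applying simple reflections repeatedly, so $F(R_\lambda)=R_\mu$.
\end{proof}

The main step is to show that the hypothesis of Lemma~\ref{lemma:extend} follows from the preservation of labels.

\begin{prop}\label{prop:isometry}
Every isomorphism of labeled posets $f:\lambda\to\mu$ preserves inner products.
\end{prop}

\begin{proof}
Write $\xi'=f(\xi)$ for $\xi\in\lambda$, and note that $|\xi'|=|\xi|$. By Lemma~\ref{lemma:roots}(1), the numbers $(\xi,\eta)$ and $(\xi',\eta')$ agree whenever both are non-zero, and both vanish when $\xi$ and $\eta$ are incomparable.

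We use induction on $|\lambda|$, the case $|\lambda|=1$ being clear. Let $\alpha$ be maximal in $\lambda$. By induction, the restriction of $f$ to $\lambda\setminus\{\alpha\}$ extends to an isometry $F$ as in Lemma~\ref{lemma:extend}. If $(\alpha,\xi)$ and $(\alpha',\xi')$ are both non-zero for every $\xi\in\lambda$ with $\xi<\alpha$, we are done. Otherwise, choose $\xi<\alpha$ \emph{maximal such that at least one of them is zero}. After replacing $f$ by $f^{-1}$ if necessary, we have $(\alpha,\xi)=0$.

Choose $\eta\le\alpha$ covering $\xi$, and put $\delta=\eta-\xi$. Lemma~\ref{lemma:roots}(2) gives $\delta\in\Delta\setminus\{\gamma\}$ and $\eta\ne\alpha$. By the maximality of $\xi$, we have $(\alpha,\eta)=(\alpha',\eta')>0$. Hence $(\alpha,\delta)>0$, so $\beta=\alpha-\delta$ is an element of $\cP_X$ covered by $\alpha$. In particular, $(\alpha,\beta)=(\alpha',\beta')>0$. We have obtained the relation
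\begin{equation}\label{eqn:relation}
\alpha=\beta+\eta-\xi,\qquad \beta,\eta,\xi\in\lambda\setminus\{\alpha\}.
\end{equation}
Thus $F(\alpha)=\beta'+\eta'-\xi'$ is defined, and it is a root by Lemma~\ref{lemma:extend}. It suffices to prove $F(\alpha)=\alpha'$, for then $f$ is the restriction of an isometry.

Suppose that $F(\alpha)\neq\alpha'$. Since $\eta'-\xi'$ is a simple root, $F(\alpha)$ covers $\beta'$ in $\cP_Y$, as does $\alpha'$. These two roots are therefore incomparable, hence orthogonal. Using \eqref{eqn:relation} and $(\alpha,\xi)=0$, we get
\[
0=(\alpha',F(\alpha))=(\alpha,\beta)+(\alpha,\eta)-(\alpha',\xi')=|\alpha|^2-(\alpha',\xi').
\]
If $\alpha$ is long, this already contradicts Lemma~\ref{lemma:roots}(1).

If $\alpha$ is short, then $(\alpha',\xi')=1$, so $\xi$ is long. The positive numbers $(\alpha,\beta)$ and $(\alpha,\eta)$ add up to $1$, so $(\alpha,\eta)=\frac12$ and $\eta$ is short. Since $(\xi,\eta)=1$, the vector
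\[
\zeta=-s_\eta(\xi)=2\eta-\xi=\eta+\delta
\]
is a long root covering $\eta$. It is comparable with $\alpha$, because $(\alpha,\zeta)=1$. It differs from $\alpha$ in length, and it cannot exceed $\alpha$ because it covers $\eta<\alpha$. Hence $\xi<\zeta<\alpha$. But then $\zeta'=F(\zeta)=2\eta'-\xi'$, and $(\alpha',\zeta')=2\cdot\frac12-1=0$. This contradicts the maximality of $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
The cell $Bw_\lambda.o$ is the orbit of $w_\lambda.o$ under the product of the groups $U_\beta$ with $\beta>0$ and $w_\lambda^{-1}\beta<0$. The corresponding roots $w_\lambda^{-1}\beta$ are the negatives of the elements of $\lambda$. Therefore
\begin{equation}\label{eqn:cell}
X_\lambda\cong w_\lambda^{-1}X_\lambda=\overline{\Bigl(\prod_{\alpha\in\lambda}U_{-\alpha}\Bigr).o}\,.
\end{equation}
The factors commute, since no sum of two elements of $\cP_X$ is a root.

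Let $G_\lambda\subseteq G$ be the semisimple subgroup generated by the $U_\alpha$ with $\alpha\in R_\lambda$. The stabilizer of $o$ in $G_\lambda$ is the maximal parabolic subgroup attached to $\gamma\in\Delta_\lambda$. So the orbit $G_\lambda.o$ is closed in $X$, and it contains $w_\lambda^{-1}X_\lambda$ by \eqref{eqn:cell}. Define $G_\mu$ and its orbit $G_\mu.o\subseteq Y$ in the same way.

By Proposition~\ref{prop:isometry} and Lemma~\ref{lemma:extend}, $f$ extends to an isomorphism of based root systems $F:R_\lambda\to R_\mu$. It matches the two cominuscule roots, as these are the minima of $\lambda$ and $\mu$. The isomorphism theorem for semisimple groups \cite[Theorem 9.6.2]{Sp} gives an isomorphism between the simply connected covers of $G_\lambda$ and $G_\mu$ that takes each $U_\alpha$ to $U_{F(\alpha)}$. It matches the stabilizers of the base points, and so induces an isomorphism $G_\lambda.o\to G_\mu.o$. Since $F(\lambda)=\mu$, formula \eqref{eqn:cell} shows that this isomorphism carries $w_\lambda^{-1}X_\lambda$ onto $w_\mu^{-1}Y_\mu$.
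\end{proof}

We close by displaying the relation \eqref{eqn:relation} in two families.

\begin{example}
In Example~\ref{ex:grass}, a root in the first row or column is orthogonal to no smaller element of $\cP_X$. For $i,j\geq2$, the largest element below $\alpha_{i,j}$ and orthogonal to it is $\alpha_{i-1,j-1}$, and \eqref{eqn:relation} reads
\[
\alpha_{i,j}=\alpha_{i,j-1}+\alpha_{i-1,j}-\alpha_{i-1,j-1}.
\]
For the quadric $Q^{2n-2}$ we have $\cP_X=\{e_1\pm e_i:2\le i\le n\}$. If $\alpha=e_1+e_i$ with $i<n$, then $\xi=e_1-e_i$, which may lie far below $\alpha$. Here \eqref{eqn:relation} reads
\[
e_1+e_i=(e_1+e_{i+1})+(e_1-e_{i+1})-(e_1-e_i).
\]
The intervals $[\xi,\alpha]$ in these two families are the diamonds and double-tailed diamonds familiar from \cite{Pr99}.
\end{example}

\end{document}
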